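\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title{Near-faithful universal graphs for minor-closed classes:\\
the base of the exponential is $27/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek showed in 2025 that a $K_t$-minor-free graph in which all $n$-vertex planar graphs occur as subgraphs needs $2^{\Omega(n/\mathrm{poly}(t))}$ vertices. We prove that the minimum order of such a graph is $(27/4+o(1))^n$ for every fixed $t\ge5$, and more generally whenever $5\le t=o(\sqrt{n/\log n})$. This range is best possible up to the factor $\sqrt{\log n}$: the base drops below $27/4$ when $t=\Omega(\sqrt n)$, and polynomial order is attained with $t=O(\sqrt n)$.

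We also show that the minimum order remains $(27/4+o(1))^n$ if the planar graphs are replaced by any proper minor-closed class containing them, provided that $t$ is a sufficiently large constant.
\end{abstract}

\section{Introduction}

A graph $U$ is \emph{universal} for the $n$-vertex members of a class $\mathcal G$ if each of them is isomorphic to a subgraph of $U$. The classical problem is to minimise the number of edges of $U$ (see for instance \cite{BCEGS}). Following \cite{BEGHRW}, we call $U$ \emph{faithful} if $U\in\mathcal G$. We are interested in minor-closed classes, and in the number of vertices needed when $U$ is only \emph{near-faithful}, meaning that it excludes a complete minor of prescribed order.

\paragraph{The countable case}
Pach \cite{Pach} proved that no countable planar graph contains all countable planar graphs. Huynh, Mohar, \v S\'amal, Thomassen and Wood \cite{HMSTW} strengthened this by showing that a countable graph containing them all has an infinite clique minor.

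\paragraph{The finite case}
Bergold, Ir\v si\v c, Lauff, Orthaber, Scheucher and Wesolek \cite{BILOSW} proved that a \emph{planar} universal graph for the $n$-vertex planar graphs has at least $(27/4)^{n-O(\log n)}$ vertices. For $t\ge5$, let $f(n,t)$ be the minimum order of a $K_t$-minor-free universal graph for the $n$-vertex planar graphs. Bastide et al.\ \cite{BEGHRW} showed that $f(n,5)\ge2^{(n-7)/3}$, and their main theorem is the following.

\begin{theorem}[\cite{BEGHRW}]\label{thm:old}
There is a polynomial $p$ such that $f(n,t)\ge 2^{\Omega(n/p(t))}$.
\end{theorem}

The disjoint union of all triangulations gives $f(n,t)=O((256/27)^n)$ \cite{Tutte}. We know of no better bounds for fixed $t$. The base of the exponential in Theorem~\ref{thm:old} tends to $1$ as $t$ grows. This leaves open what the true base is, whether it depends on $t$, and how large $t$ must be for $f(n,t)$ to become subexponential.

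\subsection{Our results}

We write $\gamma=27/4$ throughout. Our main result is the following lower bound.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $n\ge2$ and $t\ge5$,
\[
f(n,t)\ge\gamma^{(1-C\lambda^{1/3})n},\qquad\text{where }\lambda=t\sqrt{\frac{\log n}{n}}.
\]
\end{theorem}

It is matched by a construction, already for $t=5$.

\begin{theorem}\label{thm:upper}
We have $f(n,5)\le n\gamma^n$. Moreover, there is an absolute constant $c>0$ such that $f(n,t)=O(n\gamma^{n-ct^2}+n^2)$, uniformly in $t\ge5$.
\end{theorem}

\begin{corollary}\label{cor:main}
If $5\le t=o(\sqrt{n/\log n})$, then $f(n,t)=(27/4+o(1))^n$.
\end{corollary}

These bounds are summarised in Table~\ref{tab}. In particular, the least $t$ for which $f(n,t)$ is polynomial in $n$ lies between $\Omega(\sqrt{n/\log n})$ and $O(\sqrt n)$. We have not been able to close this gap.

\begin{table}[ht]
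\centering
\begin{tabular}{|c|c|}\hline
Range of $t\ge5$ & $f(n,t)$\\\hline\hline
$t=o(\sqrt{n/\log n})$ & $(27/4+o(1))^n$\\\hline
$t\le c_1\sqrt{n/\log n}$ & at least $6^n$\\\hline
$t\ge\varepsilon\sqrt n$ & $O((27/4-\delta)^n)$, for some $\delta=\delta(\varepsilon)>0$\\\hline
$t\ge c_2\sqrt n$ & $O(n^2)$\\\hline
\end{tabular}
\caption{Universal graphs for planar graphs. The constants $c_1,c_2>0$ are absolute.}\label{tab}
\end{table}

A minor-closed class that misses some planar graph has near-faithful universal graphs of polynomial order \cite{BEGHRW}. We determine the growth rate for all the remaining classes, and it does not depend on the class.

\begin{theorem}\label{thm:classes}
Let $\mathcal G$ be a proper minor-closed class containing all planar graphs. For every sufficiently large fixed $t$, the minimum order of a $K_t$-minor-free universal graph for the $n$-vertex members of $\mathcal G$ is $(27/4+o(1))^n$.
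\end{theorem}

Some loss of faithfulness is necessary here, as the next result shows when $s\ge48$. It also answers, in the negative, the question from \cite{BEGHRW} of whether $K_s$-minor-free graphs have faithful universal graphs of order $2^{cn}$ with $c$ independent of $s$.

\begin{proposition}\label{prop:faithful}
For $s\ge4$, a faithful universal graph for the $n$-vertex $K_s$-minor-free graphs has $\Omega_s((s-2)^{n/2})$ vertices.
\end{proposition}

\subsection*{Proof technique of the main result}

As in \cite{HMSTW,BEGHRW}, we embed many grid-like planar graphs in $U$ and build a clique minor from the disagreements between two of them. The VC-dimension argument of \cite{BEGHRW} bounds the number of these graphs by $|V(U)|^{\mathrm{poly}(t)}$. We need a bound that is linear in $|V(U)|$.

Our $\gamma^{n-o(n)}$ graphs share a grid with $o(n/\log n)$ vertices, and differ by the triangulations placed in its cells. Using strong colouring numbers, we split the embeddings of this grid into $|V(U)|\cdot2^{o(n)}$ classes, in each of which almost all grid vertices have a fixed image (Lemma~\ref{lem:pin}). Two graphs from the same class create a cross in almost every cell where they differ. The triangulations are shaped as long tubes, so that such a cross uses only a short path of the second graph (Lemma~\ref{lem:tube}). Many of the crosses are therefore disjoint. Finally, $20tk$ crossed cells in a $2k\times2k$ grid force a $K_t$-minor (Lemma~\ref{lem:clique}). So graphs in the same class differ in few cells, and each class has size $2^{o(n)}$.

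\subsection*{Organisation of the paper}

Section~\ref{sec:prel} collects definitions and known results. Section~\ref{sec:upper} contains the constructions, with one lemma deferred to Appendix~\ref{app}. Proposition~\ref{prop:faithful} is proved in Section~\ref{sec:faithful}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:lower}, which relies only on Section~\ref{sec:prel}. Section~\ref{sec:ccl} lists open problems.

\section{Preliminaries}\label{sec:prel}

Graphs are finite and simple, and logarithms are binary. An \emph{embedding} of a graph $G$ in a graph $U$ is an injective map $V(G)\to V(U)$ sending edges to edges. We write $\Gamma_k$ for the $k\times k$ grid, with vertex set $[k]^2$. For $B\subseteq V(G)$, the \emph{torso} $G\langle B\rangle$ is the graph on $B$ in which two vertices are adjacent if $G$ has a path between them with no internal vertex in $B$. The neighbourhood of a component of $G-B$ is a clique of the torso.

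Gluing two $K_t$-minor-free graphs along a clique gives a $K_t$-minor-free graph. Since $K_t$-minor-free graphs have bounded degeneracy, such a graph on $N\ge1$ vertices has $O_t(N)$ cliques. We also need the following bound on strong colouring numbers.

\begin{theorem}[\cite{HOQRS}]\label{thm:col}
Let $U$ be $K_t$-minor-free, with $t\ge4$, and let $r\ge1$. There is a linear order on $V(U)$ with the following property. For each vertex $v$, at most $\binom{t-1}2(2r+1)$ vertices $u\le v$ are joined to $v$ by a path of length at most $r$ whose internal vertices are all greater than $v$.
\end{theorem}

For $\ell\ge3$, an \emph{$\ell$-disc} is a plane graph whose outer face is bounded by a labelled $\ell$-cycle and whose inner faces are triangles. If it has $j$ inner vertices, then it has $2j+\ell-2$ inner faces. It is \emph{irreducible} if $j\ge1$ and every triangle bounds a face. The number of irreducible $4$-discs with $m$ inner vertices is
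\begin{equation}\label{eq:irr}
\frac{2(3m)!}{(m+1)!\,(2m+1)!}=\Theta(m^{-5/2}\gamma^m),
\end{equation}
see \cite{Tutte} and \cite[(2.20)]{BG}. Let $d_{j,\ell}$ be the number of $\ell$-discs with $j$ inner vertices, and let $\xi=27/256$. By Brown's enumeration (see \cite[Section 2.1]{AS}),
\begin{equation}\label{eq:disc}
\sum_{j\ge0}d_{j,\ell}\,\xi^j=\frac{2(2\ell-4)!}{(\ell-2)!\,\ell!}\Big(\frac{16}9\Big)^{\ell-2}\le\Big(\frac{64}9\Big)^{\ell-2}.
\end{equation}
For $\ell=3$ the sum equals $\tau=32/27$. Note that $\xi\tau^2=1/\gamma$ and $64/(9\tau)=6$.

A \emph{fan} from a vertex $v$ to a $4$-cycle $Q$ not containing $v$ consists of four paths from $v$ to the four vertices of $Q$, pairwise meeting only in $v$. A \emph{cross} on $Q$ is a pair of disjoint paths, each joining two opposite vertices of $Q$. We use the following case of the two paths theorem \cite{Sey,Tho}: if every vertex outside $Q$ has a fan to $Q$, then the graph has either a cross on $Q$ or a plane drawing in which $Q$ bounds a face.

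\begin{lemma}\label{lem:irr}
Let $D$ be an irreducible $4$-disc with outer cycle $Q$. Then $Q$ has no chord, $D$ contains no $K_4$, and every inner vertex has a fan to $Q$. Moreover, adding any new edge to $D$ creates a cross on $Q$.
\end{lemma}

\begin{proof}
A chord or a $K_4$ would give a triangle with a vertex in its interior. Adding a vertex adjacent to all of $Q$ gives a triangulation on at least six vertices with no separating triangle. Such a triangulation is $4$-connected, so the fans exist. With a new edge, $D$ has $3|V(D)|-6$ edges, which is too many for a plane graph with a face of length $4$. The two paths theorem thus gives a cross.
\end{proof}

\section{Near-faithful universal graphs of order $(27/4+o(1))^n$}\label{sec:upper}

\subsection{Planar graphs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $r_j$ be the number of irreducible $3$-discs with $j$ inner vertices. Every $3$-disc with an inner vertex arises uniquely from an irreducible one by substituting $3$-discs for its inner faces. Hence $D(x)=\sum_jd_{j,3}x^j$ satisfies $D(x)=1+\sum_{j\ge1}r_jx^jD(x)^{2j+1}$. Differentiating gives
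$D'(x)\ge D'(x)\sum_j(2j+1)r_j(xD(x)^2)^j$ for $0<x<\xi$. Letting $x\to\xi$, we obtain
\begin{equation}\label{eq:sub}
\sum_{j\ge1}(2j+1)r_j\gamma^{-j}\le1.
\end{equation}

We define graphs $A_m$ with a root triangle. The graph $A_0$ is a triangle. To build $A_m$, start with the root. For each $j\in[m]$, glue onto the root a copy of every irreducible $3$-disc with $j$ inner vertices, and glue a copy of $A_{m-j}$, by its root, onto each inner face of each of these discs. Then $A_m$ is $K_5$-minor-free. By induction it contains every $3$-disc with at most $m$ inner vertices, with the outer triangle on the root. The number $a_m$ of non-root vertices is at most $m\gamma^m$, since by induction and \eqref{eq:sub},
\[
a_m=\sum_{j=1}^mr_j\big(j+(2j+1)a_{m-j}\big)\le\sum_{j=1}^m(2j+1)r_j\,m\gamma^{m-j}\le m\gamma^m.
\]
Taking $m=\max(n-3,0)$ proves the first statement.

For the second, we use the separator construction of \cite{BCEGS}. Let $S_0$ be empty, and obtain $S_b$ from two copies of $S_{\lfloor2b/3\rfloor}$ by adding $\lfloor\sqrt{8b}\rfloor$ universal vertices. This graph has order $O(b^2)$ and treewidth $O(\sqrt b)$. By the planar separator theorem \cite{LT}, it contains all planar graphs on at most $b$ vertices.

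Let $b=\lfloor c't^2\rfloor$, where $c'>0$ is a small constant. If $b\ge n$, we take $S_n$. If $b$ is below a fixed constant, the first statement suffices. Otherwise, by \cite{Fre}, an $n$-vertex triangulation $G$ is the union of $O(n/b)$ subgraphs, each having $O(b)$ vertices and sharing only $O(\sqrt b)$ of them with the others. The largest has $\Omega(b)$ vertices. Deleting its shared vertices splits $G$ into two planar graphs, of orders $O(b)$ and at most $n-\Omega(b)$. So we may take the disjoint union of $S_{O(b)}$ and the $K_5$-minor-free universal graph for $n-\Omega(b)$ vertices, and add $O(\sqrt b)$ universal vertices. Its complete minors have order $O(\sqrt b)$, which is less than $t$ if $c'$ is small.
\end{proof}

\subsection{Minor-closed classes}

The following consequence of the graph minor structure theorem is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:torsos}
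For every $s$ there are an integer $r$ and $K_r$-minor-free graphs $V_p$ $(p\ge0)$ of order at most $\gamma^{p+o(p)}$ with the following property. Every $K_s$-minor-free graph $G$ has a tree-decomposition such that $G\langle B\rangle$ embeds in $V_{|B|}$ for every bag $B$.
\end{lemma}

We combine the graphs $V_p$ by a recursion of logarithmic depth, in the spirit of the construction for bounded treewidth in \cite{BEGHRW}.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
The lower bound follows from Theorem~\ref{thm:main}. For the upper bound, let $\mathcal G$ exclude $K_s$ and apply Lemma~\ref{lem:torsos}. For $x\in\{3r,4r\}$, an \emph{$(x,n)$-host} is a $K_{5r}$-minor-free graph with a clique $R$ of size $x$, its root, satisfying the following. If $G$ is $K_s$-minor-free, $X\subseteq V(G)$ and $|V(G)\setminus X|\le n$, then every injection $X\to R$ extends to an embedding of $G$ that sends no further vertex to $R$. Let $\alpha_x(n)$ be the minimum order of an $(x,n)$-host, so that $\alpha_x(0)=x$.

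Let $n\ge1$ and $\{x,x'\}=\{3r,4r\}$. For $0\le p\le n+4r$, put
\[
n_p=\begin{cases}\min(n,\;n-p+4r)&\text{if }x=4r,\\ \min(\lfloor n/2\rfloor,\;n-p+4r)&\text{if }x=3r.\end{cases}
\]
Start with a clique $R$ of size $x$. For each $p$, join a copy of $V_p$ completely to $R$. Onto each clique of size at most $x'$ in this join, glue $n$ smallest $(x',n_p)$-hosts by their roots, deleting the surplus root vertices. The resulting graph is $K_{5r}$-minor-free.

We check that it is an $(x,n)$-host. Given $G$ and $X$, let $Y=X$ if $x=4r$, and $Y=V(G)\setminus X$ otherwise. The tree-decomposition has a bag $B$ such that each component of $G-B$ contains at most half of $Y$. Let $p=|B|$, and place $B\setminus X$ in $V_p$ according to an embedding of $G\langle B\rangle$. Consider a component $F$ of $G-B$ that is not contained in $X$. The set $N(F)$ is a clique of $G\langle B\rangle$, so it has size less than $r$. Hence $N(F)\cup(X\cap F)$ has size at most $x'$ and is mapped to a clique. Also $|F\setminus X|\le n_p$. We can thus embed $F\setminus X$ in one of the hosts glued onto this clique, using different hosts for different components.

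Put $\beta_x(n)=\max_{i\le n}\alpha_x(i)\gamma^{-i}$. The join of $R$ and $V_p$ has at most $\gamma^p2^{o(n)}$ cliques, and $p+n_p\le n+4r$. Therefore
\[
\beta_{4r}(n)\le2^{o(n)}\beta_{3r}(n)\qquad\text{and}\qquad\beta_{3r}(n)\le2^{o(n)}\beta_{4r}(\lfloor n/2\rfloor).
\]
Iterating gives $\beta_{4r}(n)\le2^{o(n)}$. Taking $X=\emptyset$ proves the upper bound for all $t\ge5r$.
\end{proof}

\section{A lower bound for faithful universal graphs}\label{sec:faithful}

A \emph{simple $k$-path} is a graph with a path-decomposition $(W_1,\dots,W_m)$ into $(k+1)$-cliques such that the sets $W_i\cap W_{i+1}$ have size $k$ and are pairwise distinct. It is $K_{k+2}$-minor-free. For $k\ge2$ and $n$ large, there are at least $k^{n-2k-2}$ non-isomorphic simple $k$-paths on $n$ vertices \cite{BEGHRW}. That paper shows that in a graph of treewidth $k$, a simple $k$-path is determined by its two ends. We extend this to $K_{k+2}$-minor-free graphs.

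\begin{proof}[Proof of Proposition~\ref{prop:faithful}]
Let $k=s-2$, and consider a simple $k$-path with $m\ge2$ in a $K_s$-minor-free graph $U$. Let $w_i$ be the vertex of $W_i\setminus W_{i-1}$. For $1<i<m$ we have $w_i\in W_{i+1}$, because $W_i\cap W_{i+1}\ne W_{i-1}\cap W_i$. So $w_2\cdots w_m$ is a path.

For $i<m$, let $F$ be the component of $U-W_i$ containing $w_m$. It contains $w_{i+1}$, so $W_i\cap W_{i+1}\subseteq N(F)$. Equality holds, since $N(F)=W_i$ would give a $K_s$-minor. Moreover, $w_{i+1}$ is the only vertex of $F$ adjacent to all of $N(F)$: two such vertices and a path between them in $F$ would again give a $K_s$-minor. So $W_i$ and $w_m$ determine $W_{i+1}$, and the whole $k$-path is determined by $W_1$ and $w_m$. There are $O_s(|V(U)|^2)$ such pairs, so a universal $U$ satisfies $k^{n-2k-2}=O_s(|V(U)|^2)$.
\end{proof}

\section{The lower bound for near-faithful universal graphs}\label{sec:lower}

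\subsection{$K_t$-minors from dense subsets of a grid}

The first lemma is a discrete form of the strip contractions in Matou\v sek's proof \cite{Mat} of a theorem of Preiss on Lipschitz maps onto a square (see also \cite{ACP}).

\begin{lemma}\label{lem:seam}
Let $d\ge1$, and let $S$ be a set of at least $d(a+b)$ vertices of the $a\times b$ grid. Then this grid has a model of $\Gamma_d$ in which every branch set meets $S$.
\end{lemma}

\begin{proof}
Call the vertices outside $S$ \emph{holes}. We have $a,b>d$, and there are fewer than $(a-d)(b-d)$ holes. Define a partial order by $(x,y)\preceq(x',y')$ if $|y'-y|\le x'-x$.

A chain of holes lies on the graph of a function $g\colon[a]\to[b]$ with $|g(x+1)-g(x)|\le1$. To \emph{remove} the chain, let $h=\min(g,b-1)$ and contract the edge between $(x,h(x))$ and $(x,h(x)+1)$ for each $x$. The contraction map is
\[
\pi(x,y)=\big(x,\;\min(y,\max(y-1,h(x)))\big)\in[a]\times[b-1].
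\]
The fibre of $(x,y)$ contains $(x,y)$ if $y\le h(x)$, and contains $(x,y+1)$ if $y\ge h(x)$. Any integer $y$ is at most both of $h(x),h(x+1)$ or at least both. Hence the fibres form a model of the $a\times(b-1)$ grid. Declare a vertex of the new grid to be a hole if its whole fibre consists of holes. Each fibre has a vertex off the graph of $g$, so each new hole is the image of an old hole outside the chain. The formula for $\pi$ also shows that it preserves $\preceq$, and so maps chains to chains.

Thus a chain of holes can be removed at the cost of one row. An antichain becomes a chain when the coordinates are exchanged, so it can be removed at the cost of one column.

As long as there is an antichain of more than $b-d$ holes, remove it. This happens fewer than $a-d$ times. By Dilworth's theorem, the remaining holes are covered by at most $b-d$ chains, which we remove in turn. The final grid has no hole, and both its dimensions are at least $d$.
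\end{proof}

\begin{lemma}\label{lem:subdiv}
Let $d\ge2$ and $S\subseteq V(\Gamma_k)$ with $|S|\ge20dk$. Then $\Gamma_k$ contains a subdivision of $\Gamma_d$ whose $d^2$ branch vertices lie in $S$ and are pairwise non-adjacent.
\end{lemma}

\begin{proof}
All but at most $12k$ vertices are the centre of a $7\times7$ subgrid. Sort these centres by their coordinates modulo $7$. We find an $a\times b$ array of disjoint $7\times7$ \emph{blocks}, with $a,b\le k/7$, of which at least $(20d-12)k/49\ge d(a+b)$ are centred in $S$. Lemma~\ref{lem:seam} gives a model $(M_u)$ of $\Gamma_d$ in which each $M_u$ is a union of blocks and contains a centre $s_u\in S$.

Colour the edges of $\Gamma_d$ properly with $2,3,4,5$. For each edge $uv$, choose adjacent blocks in $M_u$ and $M_v$, and an edge between them. If the blocks are side by side, take the edge in the row whose number within the blocks is the colour of $uv$. Otherwise take any edge; its ends are in rows $1$ and $7$ of their blocks. Call the ends of the chosen edges \emph{ports}. Each $M_u$ has at most four ports, no two of them in the same row of the same block.

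It remains to join $s_u$ to the ports of $M_u$ by paths in $M_u$ meeting only in $s_u$. Let $X\subseteq M_u\setminus\{s_u\}$ have fewer vertices than $M_u$ has ports. By Menger's theorem, it suffices to show that $X$ does not separate $s_u$ from the ports. Call a row or column of a block \emph{free} if it avoids $X$. As $|X|\le3$, each block has a free row and a free column, and any two adjacent blocks have free rows or free columns that continue each other. So all free rows and columns in $M_u$ lie in one component of $M_u-X$. This component contains a port, since the row of some port is free. It also contains $s_u$. Indeed, one of the four straight paths from $s_u$ to the boundary of its block avoids $X$, and it meets four rows or four columns, one of which is free.
\end{proof}

For $x=(i,j)\in[k]^2$, the \emph{cell} $Q_x$ of $\Gamma_{2k}$ is the $4$-cycle on $\{2i-1,2i\}\times\{2j-1,2j\}$. The cells partition $V(\Gamma_{2k})$.

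\begin{lemma}\label{lem:clique}
Let $t\ge2$.
\begin{enumerate}
\item[(a)] Let $\ell\ge2t$ and $P\subseteq V(\Gamma_\ell)$. Suppose that $\Gamma_\ell-P$ has at least $40t\ell$ vertices, and that each of its components has at most $\ell^2/2$ vertices. Then $\Gamma_\ell\langle P\rangle$ has a $K_t$-minor.
\item[(b)] Adding both diagonals to at least $20tk$ cells of $\Gamma_{2k}$ creates a $K_t$-minor.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a subdivision as in Lemma~\ref{lem:subdiv}, let $B_i$ be the union of its $i$th row and its $i$th column. The sets $B_1,\dots,B_d$ are connected and pairwise intersect. They meet only in branch vertices, and no vertex lies in three of them.

(a) Take $d=2t$, and let $S$ be the complement of $P$. The non-empty sets $B_i\cap P$ are disjoint. A connected subgraph of $\Gamma_\ell$ meets $P$ in a set that is connected in the torso. Applying this to $B_i$ and to $B_i\cup B_j$, we see that the non-empty sets $B_i\cap P$ form a model of a complete graph. We may thus assume that more than $t$ of the $B_i$ avoid $P$. They lie in a single component $F$ of $\Gamma_\ell-P$, and $|F|>t^2$.

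Suppose that $|N(F)|<t$. The union of the rows and columns of $\Gamma_\ell$ avoiding $N(F)$ is connected and has more than $\ell^2/2$ vertices, so it is disjoint from $F$. Then $F$ meets fewer than $t$ rows and fewer than $t$ columns, a contradiction. Hence $N(F)$ is a clique of size at least $t$ in the torso.

(b) Take $d=t$, and let $S\subseteq V(\Gamma_k)$ index the cells with diagonals. We build branch sets $B_1',\dots,B_t'$ in $\Gamma_{2k}$. If $x$ lies in $B_i$ only, put all of $Q_x$ in $B_i'$. If $x$ lies in $B_i$ and $B_j$, assign to the four sides of $Q_x$ four distinct vertices, each lying on its side. Put in $B_i'$ the vertices assigned to the sides through which $B_i$ leaves $x$, and do the same for $j$. These sides are different for $i$ and $j$. The cell beyond such a side lies entirely in the corresponding branch set, because branch vertices are non-adjacent. Since $Q_x$ has become a clique, the sets $B_i'$ are disjoint, connected and pairwise adjacent.
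\end{proof}

\subsection{Fixing the position of the grid}

\begin{lemma}\label{lem:pin}
Let $t\ge5$, $\ell\ge2t$ and $\nu=\ell^2$, and let $U$ be $K_t$-minor-free. There is a set $\Psi$ of at most $|V(U)|\cdot\nu^{8\nu}$ partial maps from $V(\Gamma_\ell)$ to $V(U)$, each undefined on fewer than $40t\ell$ vertices, such that every embedding of $\Gamma_\ell$ in $U$ extends a member of $\Psi$.
\end{lemma}

\begin{proof}
Order $V(U)$ by Theorem~\ref{thm:col} with $r=\nu$. Let $Y_v$ be the set of vertices $u$ counted there, so that $|Y_v|\le\nu^2$.

A \emph{link} is a path of $U$ with at least one and at most $\nu$ internal vertices. A pair $u,v$ of distinct vertices is \emph{rich} if there are $\nu^3$ internally disjoint links between them. For every other pair, fix a maximal family of internally disjoint links between $u$ and $v$, and let $X_{uv}$ be the set of their internal vertices. Then $|X_{uv}|\le\nu^4$, and every link between $u$ and $v$ has an internal vertex in $X_{uv}$.

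Let $\phi$ be an embedding of $\Gamma=\Gamma_\ell$ in $U$, and order $V(\Gamma)$ according to the images. Among the connected sets of more than $\nu/2$ vertices, choose a set $A$ whose least vertex $x_0$ is as large as possible, and subject to this take $A$ maximal. All vertices of $N(A)$ are then smaller than $x_0$. Put $P=N(A)\cup\{x_0\}$. Paths through $A$ show that $\phi(P)\subseteq Y_{\phi(x_0)}$. A component of $\Gamma-P$ is either disjoint from $A$ or contained in $A\setminus\{x_0\}$. In both cases it has at most $\nu/2$ vertices.

We now enlarge $P$. Suppose that a component $F$ of $\Gamma-P$ has two neighbours $x,y$ such that the pair $\phi(x),\phi(y)$ is not rich. A path from $x$ to $y$ through $F$ is mapped to a link, so some $z\in F$ satisfies $\phi(z)\in X_{\phi(x)\phi(y)}$. Add $z$ to $P$, and repeat as long as possible. Let $\Psi$ be the set of all the restrictions $\phi|_P$ obtained at the end.

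For the final set $P$, every edge of $\Gamma\langle P\rangle$ is mapped to an edge of $U$ or to a rich pair. We can greedily choose links for these rich pairs, with interiors disjoint from each other and from $\phi(P)$, since fewer than $\nu^3$ vertices ever need to be avoided. So $\Gamma\langle P\rangle$ is a minor of $U$. By Lemma~\ref{lem:clique}(a), fewer than $40t\ell$ vertices lie outside $P$.

To describe $\phi|_P$, first give $v=\phi(x_0)$. Then list the pairs $(z,\phi(z))$ in the order in which the vertices $z$ entered $P$. Each image lies in $Y_v$, or in $X_{uu'}$ for two images $u,u'$ listed earlier. There are at most $\nu$ steps, each with at most $\nu(\nu^2+\nu^6)+1\le\nu^8$ options, including that of stopping. This gives the bound on $|\Psi|$.
\end{proof}

\subsection{Creating the crosses}

Fix integers $m\ge8$ and $q\ge1$. The \emph{frame} consists of concentric $4$-cycles $Z_0,\dots,Z_q$, where $Z_0$ is outermost and consecutive cycles are joined by the natural perfect matching. It has $p=4q+1$ inner faces, all of length $4$. A \emph{tube} is obtained by filling each of them with an irreducible $4$-disc with $m$ inner vertices, called a \emph{tile}.

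A tube is a $4$-disc with $p(m+1)+3\le p(m+2)$ vertices. The frame is triangle-free and the tiles have no chords, so every triangle lies in a tile. Hence tubes are irreducible.

A tube has maximum degree at most $4m+4$, so the frame has at most $(4m+4)^{4q}$ embeddings in it that fix $Z_0$ pointwise. The abstract graph and the position of the frame determine the tiles, because $3$-connected planar graphs have a unique drawing. By \eqref{eq:irr}, there is thus a set $\mathcal T$ of tubes, no two of which are related by an isomorphism fixing $Z_0$ pointwise, with
\begin{equation}\label{eq:tubes}
\log|\mathcal T|\ge p\big(m\log\gamma-O(\log m)\big).
\end{equation}

\begin{lemma}\label{lem:tube}
Let $T$ and $T'$ be distinct subgraphs of a graph. Suppose that both are tubes with parameters $m,q$ and with the same outer cycle $Z_0$. Then $T'$ contains a path $J$, with its ends in $T$ and at most $m+7$ internal vertices, such that $T\cup J$ has a cross on $Z_0$.
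\end{lemma}

\begin{proof}
By Lemma~\ref{lem:irr}, it suffices to find a path of this size whose ends are non-adjacent vertices of $T$ and whose interior avoids $T$. The two tubes have the same numbers of vertices and of edges. So if $V(T')\subseteq V(T)$, we can take an edge of $E(T')\setminus E(T)$.

Otherwise, we claim that $T'$ contains a fan from a vertex $v\notin V(T)$ to a $4$-cycle whose vertices lie in $V(T)$, with at most $m+7$ vertices outside this cycle. If all frame vertices of $T'$ lie in $V(T)$, take any $v\in V(T')\setminus V(T)$ and a fan in its tile. If not, let $Z_i$ be the first cycle of the frame of $T'$ with a vertex $v\notin V(T)$, so that $i\ge1$. Join $v$ to its two neighbours on $Z_i$ by edges. Join it to the opposite vertex of $Z_i$ through three vertices of $Z_{i+1}$ if $i<q$, and through the interior of the central tile if $i=q$. Adding the matching between $Z_i$ and $Z_{i-1}$ gives a fan from $v$ to $Z_{i-1}$, which proves the claim.

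Stop each path of the fan at its first vertex in $T$. Since $T$ contains no $K_4$, two of these four vertices are non-adjacent in $T$. The two corresponding paths form $J$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By taking $C$ large, we may assume that $\lambda$ is smaller than any given absolute constant. Set
\[
m=\lceil\lambda^{-2/5}\rceil,\qquad q=\lceil\log n\rceil,\qquad p=4q+1,\qquad k=\Big\lfloor\sqrt{\tfrac{n}{p(m+2)}}\Big\rfloor.
\]
Since $n/\log n=t^2/\lambda^2$, we have $k=\Theta(tm^2)$. In particular, we may assume that $m\ge8$ and $k\ge100mt$.

Let $\mathcal F$ be the family of the $|\mathcal T|^{k^2}$ graphs obtained from $\Gamma_{2k}$ by filling each cell $Q_x$ with a tube $T_x\in\mathcal T$, using a fixed identification of $Z_0$ with $Q_x$. These graphs are planar and have at most $n$ vertices. Let $U$ be a $K_t$-minor-free graph containing them all, and fix an embedding of each. Apply Lemma~\ref{lem:pin} with $\ell=2k$ to obtain $\Psi$.

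\medskip\noindent\emph{Claim. Let $G,G'\in\mathcal F$ have tubes $(T_x)$ and $(T'_x)$. If their embeddings $\phi,\phi'$ extend the same $\psi\in\Psi$, then $T_x\ne T_x'$ for at most $100mtk$ indices $x$.}

\medskip
Let $P$ be the domain of $\psi$ and let $S=V(\Gamma_{2k})\setminus P$, so that $|S|<80tk$. Start from the set of indices $x$ with $T_x\ne T'_x$, and discard those for which $Q_x$ meets $S$. For each remaining $x$, the maps $\phi$ and $\phi'$ agree on $Q_x$, and $\phi(T_x)\ne\phi'(T_x')$ by the choice of $\mathcal T$. Lemma~\ref{lem:tube} gives a path $J_x\subseteq\phi'(T'_x)$ such that $\phi(T_x)\cup J_x$ has a cross on $\phi(Q_x)$. The tubes of $G'$ are pairwise disjoint, and hence so are the paths $J_x$. Moreover, $J_x$ meets $\phi(P)=\phi'(P)$ only within $\phi(Q_x)$. Now discard the indices $x$ for which $J_x$ meets $\phi(S)$. We have discarded at most $2|S|<160tk$ indices in total. Let $I$ be the set of those that remain.

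For distinct $x,y\in I$, draw an arc from $x$ to $y$ if $J_x$ meets $\phi(T_y)$. All out-degrees are at most $m+7$. The underlying graph is thus $(2m+14)$-degenerate, and has a stable set $I'$ of size at least $|I|/(2m+15)$. The graphs $\phi(T_x)\cup J_x$ with $x\in I'$ are pairwise disjoint, and each meets $\phi(\Gamma_{2k})$ only in its own cell. So the graph obtained from $\Gamma_{2k}$ by adding both diagonals to the cells indexed by $I'$ is a minor of $U$. By Lemma~\ref{lem:clique}(b), $|I'|<20tk$. The number of indices with $T_x\ne T_x'$ is therefore at most $160tk+(2m+15)\cdot20tk\le100mtk$. This proves the claim.

\medskip
By the claim, each $\psi\in\Psi$ is extended by at most $2^{k^2}|\mathcal T|^{100mtk}$ of the chosen embeddings. Hence
\[
|\mathcal T|^{k^2}\le|V(U)|\cdot(4k^2)^{32k^2}\cdot2^{k^2}\,|\mathcal T|^{100mtk}.
\]
Together with \eqref{eq:tubes}, this gives
\[
\log|V(U)|\ge\Big(1-\frac{100mt}k\Big)\,k^2p\,\big(m\log\gamma-O(\log m)\big)-O(k^2\log n).
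\]
Here $mt/k=O(1/m)$, $k^2pm=(1-O(1/m))n$ and $k^2\log n\le k^2p\le n/m$. It follows that
\[
\log|V(U)|\ge\Big(1-O\Big(\frac{\log m}m\Big)\Big)\,n\log\gamma,
\]
with an absolute implicit constant. Since $(\log m)/m=O(\lambda^{1/3})$, the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:ccl}

By Theorem~\ref{thm:upper}, the conclusion of Corollary~\ref{cor:main} fails when $t=\Omega(\sqrt n)$. We do not know whether it holds all the way up to this point.

\begin{problem}
Is $f(n,t)=(27/4+o(1))^n$ whenever $5\le t=o(\sqrt n)$?
\end{problem}

The logarithm enters only through Lemma~\ref{lem:pin}. If the factor $\nu^{8\nu}$ there could be replaced by $2^{O(\nu)}$, then our proof, with $q=1$ and $m$ growing slowly, would give a positive answer.

The graphs $A_m$ of Section~\ref{sec:upper} are not planar in general, since many discs are glued onto the same triangle. So the faithful case is not settled by our results.

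\begin{problem}
What is the exponential growth rate of the minimum order of a planar universal graph for the $n$-vertex planar graphs?
\end{problem}

\appendix
\section{Proof of Lemma~\ref{lem:torsos}}\label{app}

A \emph{vortex of width $w$} on a sequence $\Omega=(v_1,\dots,v_\ell)$ of distinct vertices is a graph with a path-decomposition $(B_1,\dots,B_\ell)$ such that $v_i\in B_i$ and $|B_i|\le w$. A graph is \emph{$h$-almost-embeddable} if deleting at most $h$ \emph{apex} vertices leaves the union of a graph $G_0$, drawn in a surface of Euler genus at most $h$, and at most $h$ disjoint vortices of width $h$. Each vortex meets $G_0$ exactly in its sequence, which appears in order on the boundary of a closed disc of the surface. These discs are pairwise disjoint and meet $G_0$ nowhere else.

For each $s$ there is an $h$ such that every $K_s$-minor-free graph is a spanning subgraph of a graph obtained by gluing $h$-almost-embeddable graphs along cliques \cite{RS}. Conversely, $h$-almost-embeddable graphs exclude a complete minor whose order depends only on $h$ \cite{JW}.

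We show that a vortex on $\ell$ vertices costs a factor of at most $(9/8)^\ell$, while the face that carries it saves a factor $(8/9)^\ell$.

\begin{lemma}\label{lem:vortex}
For every $w$ there is a $w'$ with the following property. For each sequence $\Omega$ of length $\ell$, there is a family of at most $(9/8)^\ell$ vortices of width $w'$ on $\Omega$ such that every vortex of width $w$ on $\Omega$ has an embedding in one of them that fixes $\Omega$.
\end{lemma}

\begin{proof}
Merge the bags in consecutive runs of $L$, the last run being possibly shorter. Pad each merged bag to $w'=wL$ vertices with new vertices, and make it a clique. Repeating each merged bag along its run shows that this is a vortex of width $w'$ on $\Omega$. Number the vertices of each merged bag, starting with the vertices $v_i$ of its run. The new graph is determined by the overlaps of consecutive merged bags, and each overlap is a set of at most $w$ pairs of numbers. This leaves at most $(w^2L^2+1)^{w\ell/L}$ possibilities, which is at most $(9/8)^\ell$ if $L$ is large in terms of $w$.
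\end{proof}

Let $R$ be a graph drawn in a surface, and let $z\in V(R)$. A \emph{flap} is a non-empty set $Y\subseteq V(R)\setminus N[z]$ such that $N(Y)$ induces a triangle and $R[Y\cup N(Y)]$ is planar. We call $(R,z)$ \emph{$c$-reduced} if the surface has Euler genus at most $c$, the graph $R$ is connected and has at least $3|V(R)|-c$ edges, and there is no flap. A \emph{core} of $(R,z)$ is a pair $(R-z,\Omega)$, where $\Omega$ lists $N(z)$ in the order of the rotation at $z$. Cores are counted up to graph isomorphisms preserving the sequence.

\begin{lemma}\label{lem:cores}
Fix $c$. The $c$-reduced pairs with $|V(R)|=p$ and $\deg z=\ell$ have at most $\gamma^{p+o(p)}(8/9)^\ell$ cores in total, uniformly in $\ell$.
\end{lemma}

\begin{proof}
We may assume that $p\ge4$. We first cut $R$ open, by the layering method used for planarisation in \cite{DV}. Let $L_0,L_1,\dots$ be the distance layers from $z$, and let $w=\lceil\sqrt p\rceil$. Choose $i\in[w]$ such that $L_i,L_{i+w},\dots$ contain at most $\sqrt p$ vertices in total. The \emph{bands} are the subgraphs induced by $L_0\cup\dots\cup L_i$, by $L_i\cup\dots\cup L_{i+w}$, and so on. They cover $R$, and their orders sum to at most $p+\sqrt p$. Non-consecutive bands are disjoint, so by additivity of Euler genus \cite{MT}, at most $2c$ bands are non-planar.

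Treat the first band and each non-planar band as follows. The root of the first band is $z$. For any other band, create a root by contracting all earlier layers. We obtain a graph in which every vertex is within distance $w+1$ of the root. It has a cellular drawing with the inherited rotations in a surface of Euler genus $g\le c$ \cite{MT}. If $g>0$, take a breadth-first search tree from the root. By the tree--cotree decomposition \cite{Epp}, there are $g$ edges which, with the tree paths from their ends to the root, form a subgraph whose complement in the surface is an open disc. Cutting along this subgraph adds $O(w)$ vertices, and gives a plane graph with $O(1)$ copies of the root on the outer face. In the first band, identify these copies through the outer face. In the other bands, delete the root and its copies.

Take the disjoint union of all the bands, now planar, and keep only one copy of each edge of $R$. We obtain a plane graph $R'$ with $p+O(\sqrt p)$ vertices, from which $R$ is recovered by identifying $O(\sqrt p)$ pairs of vertices other than $z$. The sequence $\Omega$ is a concatenation of $O(1)$ intervals, possibly reversed, of the rotation at $z$ in $R'$. Since $R'$ has at least $3p-c$ edges, adding $O(\sqrt p)$ edges turns it into a plane triangulation. Deleting $z$ then leaves an $\ell'$-disc $D$ with $j$ inner vertices, where $\ell'\ge\ell$ and $j+\ell'=p+O(\sqrt p)$. Given $D$, the core is determined by the added edges, the identifications and the intervals. So each $D$ comes from at most $p^{O(\sqrt p)}$ cores.

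Mark the vertices of $D$ that are involved in an identification, and those lying on a face of the triangulation incident with an added edge. There are $O(\sqrt p)$ marked vertices. Suppose that the set $Y$ of vertices inside some triangle of $D$ is non-empty and unmarked. Then no edge of this triangle and no edge incident with $Y$ was added, and no vertex of $Y$ is duplicated or adjacent to $z$. So $Y$ is a flap of $R$, a contradiction. Hence every triangle of $D$ either bounds an inner face or has a marked vertex in its interior.

Let $M$ be the number of $\ell'$-discs with $j$ inner vertices and $O(\sqrt p)$ marks that have this property. Substitute a $3$-disc with at most $p$ inner vertices for each inner face. The result is a marked $\ell'$-disc on $O(p^2)$ vertices. It determines the original disc and the substituted ones, since the original inner faces are the maximal triangles with no marked vertex in their interior. Writing $\tau_p=\sum_{a\le p}d_{a,3}\xi^a$, we deduce from \eqref{eq:disc} that
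\[
M\,\xi^j\,\tau_p^{2j+\ell'-2}\le p^{O(\sqrt p)}(64/9)^{\ell'-2}.
\]
As $\tau_p\to\tau$, this gives $M\le2^{o(p)}\gamma^j6^{\ell'}=2^{o(p)}\gamma^{j+\ell'}(8/9)^{\ell'}$. Summing over $j$ and $\ell'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:torsos}]
Let $h$ be given by the structure theorem, and consider an $h$-almost-embeddable graph with its apex vertices removed. In the disc of each vortex, draw a new vertex adjacent to all the vertices of its sequence. Join the new vertices by a path running through new handles, whose edges leave each new vertex between the last and first members of its sequence. Contract this path to a vertex $z$ (if there is no vortex, let $z$ be a new isolated vertex). The sequences, possibly reversed, form intervals of the rotation at $z$. Concatenating the path-decompositions therefore gives a single vortex $H$ on $N(z)$.

Add edges in the surface until no further edge can be drawn, and call the resulting connected graph $R$. Give each new neighbour $u$ of $z$ a bag consisting of $u$ and a nearest original bag, if there is one. Then $H$ becomes a vortex of width $h+1$ on $N(z)$, in rotation order. An edge-maximal drawing in a surface of Euler genus $g$ is $O(g)$ edges short of a triangulation \cite{MW}. So for some $c=c(h)$, the Euler genus is at most $c$ and $|E(R)|\ge3|V(R)|-c$.

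As long as there is a flap $Y$, delete it. This removes at most $3|Y|$ edges, keeps $R$ connected, and does not change the rotation at $z$. The previous graph $(R-z)\cup H$ is recovered by gluing a planar graph along a triangle. We end with a $c$-reduced pair.

Now restore the apex vertices as universal vertices. It follows that every $K_s$-minor-free graph $G$ is a spanning subgraph of a graph $G^+$ built by gluing pieces along cliques, where each piece, apart from at most $h$ vertices, is either
\begin{itemize}
\item a planar graph, or
\item a core of a $c$-reduced pair together with a vortex of width $h+1$ on its sequence.
\end{itemize}
The pieces are the bags of a tree-decomposition whose adhesion sets are cliques of $G^+$. Hence $G\langle B\rangle\subseteq G^+[B]$ for each bag $B$.

To define $V_p$, take every core with at most $p$ vertices, completed in all possible ways by a vortex from the family of Lemma~\ref{lem:vortex} with $w=h+1$. Take the disjoint union of these graphs and of the $K_5$-minor-free universal graph of Theorem~\ref{thm:upper} for $p$ vertices, and add $h$ universal vertices. Every $p$-vertex piece embeds in $V_p$. By Lemmas~\ref{lem:vortex} and~\ref{lem:cores}, there are at most $\gamma^{p+o(p)}$ completed cores, each with $O(p)$ vertices, so $V_p$ has order at most $\gamma^{p+o(p)}$. Each completed core is $\max(c,w')$-almost-embeddable, so $V_p$ is $K_r$-minor-free for some $r$ depending only on $s$.
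\end{proof}

\end{document}
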